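# Non-rotational free boundary minimal annuli in every geodesic ball of $\mathbb H^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every geodesic ball of $\mathbb H^3$, whatever its radius, contains infinitely many non-congruent, non-rotational, immersed free boundary minimal annuli. This answers a question of Cerezo. For every reduced fraction $m/n\in(1/2,1/\sqrt3)$ there is such an annulus with rotation index $m$ and prismatic symmetry group of order $4n$. The same holds in the Euclidean ball and in every spherical cap smaller than a hemisphere. We also construct the family of periodic strips, predicted by Kapouleas and McGrath, that joins the critical catenoid to a necklace of equatorial discs.

## 1. Introduction

### Known results

Fernández, Hauswirth and Mira [FHM] found the first non-rotational immersed free boundary minimal annuli in the Euclidean ball. Kapouleas and McGrath [KM] independently constructed examples close to a necklace of equatorial discs joined by half-catenoidal bridges. They predicted a continuous family of periodic strips interpolating between this necklace and the universal cover of the critical catenoid. Parise and Zhu [PZ] recently proved that the critical catenoid is the only embedded example. Cerezo, Fernández and Mira [CFM] constructed non-rotational examples in certain balls of $\mathbb S^3$.

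In $\mathbb H^3$, the best existence result I know of is Cerezo's [C, Theorem 1.1]. Up to a sign convention, it provides an unspecified open interval $\mathcal J\subset(1/\sqrt3,1/\sqrt2)$ and, for each rational $m/n\in\mathcal J$, a local analytic family of non-rotational annuli bifurcating from an $m$-fold covered catenoid. The construction perturbs the Euclidean case and does not prescribe the radius of the ball. Whether such annuli exist in every ball is left open in [C, §1.4].

Dorofeev and Pigazzini [DP] have since shown that each hyperbolic ball contains exactly one critical catenoid up to congruence, and that it has index four. They also showed that the degeneracy of its covers is governed by a threshold frequency lying in $(1,2)$.

### New results

A *convex ball* is a geodesic ball of any radius in $\mathbb H^3$ or $\mathbb R^3$, or of radius less than $\pi/2$ in $\mathbb S^3$. A *plane* is a complete totally geodesic surface.

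Let $q=m/n$ be a reduced fraction. An *annulus of type $q$* in a convex ball $B$ is a compact, properly immersed free boundary minimal annulus $\psi:\Sigma\to B$ with the following properties.

1. It is foliated by closed curvature lines, each lying in a totally umbilical surface.
2. It is symmetric in a plane $\Pi$ through the centre of $B$. The set $\psi^{-1}(\Pi)$ is a single closed geodesic, whose image has rotation index $m$ in $\Pi$.
3. The group of isometries of $B$ preserving $\psi(\Sigma)$ has order $4n$. It is generated by the reflections in $\Pi$ and in $n$ planes that meet equiangularly along the diameter perpendicular to $\Pi$.

These are the properties of the annuli in [C]. By (3), such an annulus is not rotational.

A *critical catenoid* is an embedded rotational free boundary minimal annulus that is symmetric in a plane perpendicular to its axis. Its *frequency* is the number $k>0$ for which its universal cover carries a Jacobi field $f\cos k\theta$ satisfying the linearised free boundary condition. Here $\theta$ is the rotation angle and $f>0$ is rotationally invariant. The frequency is unique, because $-k^2$ is a first Sturm–Liouville eigenvalue.

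**Theorem A.** *Every convex ball $B$ contains an annulus of type $q$ for every rational $q\in(1/2,1/\sqrt3)$. More precisely, $B$ contains a critical catenoid of frequency $k\in(1,\sqrt3)$ such that every rational $q\in(1/2,1/k)$ occurs. The annuli obtained for different $q$ are not congruent.*

Put $q_0=1/k_0$, where $k_0$ is the frequency of the Euclidean critical catenoid. In that case $f=k\cosh k\tau-\tanh\tau\sinh k\tau$ on $|\tau|\le T$, where $T\tanh T=1$. So $k_0$ solves $(k^2-1+2T^{-2})\tanh kT=2k/T$. Numerically $q_0\approx0.666$; this value is not used below.

**Theorem B.**

1. *For every rational $q\in(1/2,1/\sqrt3)$ there is a continuous one-parameter family of annuli of type $q$ in balls of $\mathbb H^3$, along which the radius takes every value in $(0,\infty)$.*
2. *For every rational $q=m/n\in(1/\sqrt3,q_0)$ there is a real analytic family $\mathbb A_q(\eta)$, $\eta\in[0,\eta_0)$, of free boundary minimal annuli in balls of $\mathbb H^3$. The annulus $\mathbb A_q(0)$ is an $m$-fold cover of a critical catenoid, and $\mathbb A_q(\eta)$ has type $q$ for $\eta>0$.*
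3. *The frequency of the critical catenoid of a hyperbolic ball tends to $\sqrt3$ as the radius tends to infinity.*

Part (2) is Cerezo's theorem with an explicit interval $\mathcal J$. Part (3) shows that the bound $k<\sqrt3$ is sharp.

**Theorem C.** *Every convex ball contains a continuous family $\psi_\lambda$, $\lambda\in[0,1)$, of free boundary minimal strips, each periodic under a rotation. The strip $\psi_0$ is the universal cover of a critical catenoid, and the others are non-rotational. As $\lambda\to1$, the rotation angle tends to $\pi$ and, up to isometries of the ball, each period converges to an equatorial disc. The convergence is smooth away from two antipodal boundary points, where half-catenoidal necks form.*

I do not claim uniqueness of these annuli, nor that other values of $q$ are impossible.

### Method and credit

The spherical curvature line ansatz, with its ODE system and its quartic polynomial, is due to Wente [W]. The model of the space forms, the vector $\mu$ with its linear equation, the period map and the reflection arguments follow [C, CFM]. The idea of joining the catenoid to a necklace comes from [KM].

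The new step is to fix the ball and impose the free boundary condition as a two-point boundary value problem in which the necklace is a *regular* solution. We prove an a priori estimate for this problem and apply the Brouwer degree. The bound $k<\sqrt3$ comes from a boundary identity, (3.9) below. No separation of variables is needed, which avoids the main difficulty described in [C].

## 2. A boundary value problem

For $\kappa>-1$, let $\mathbb M_\kappa$ be the component of $\{\kappa(x_1^2+x_2^2+x_3^2)+x_4^2=1\}\subset\mathbb R^4$ containing $(0,0,0,1)$. Give it the metric induced by $dx_1^2+dx_2^2+dx_3^2+\kappa^{-1}dx_4^2$, omitting the last term if $\kappa=0$. This is the space form of curvature $\kappa$, and its isometries are restrictions of linear maps.

Its unit speed geodesics are $\operatorname{cs}(\tau)x+\operatorname{sn}(\tau)e$, where $\operatorname{sn}''=-\kappa\operatorname{sn}$, $\operatorname{sn}(0)=0$, $\operatorname{sn}'(0)=1$ and $\operatorname{cs}=\operatorname{sn}'$. Let $R$ be the first positive number with
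$$\operatorname{sn}R=\operatorname{cs}R=(1+\kappa)^{-1/2},$$
and let $B_\kappa$ be the ball of radius $R$ about $(0,0,0,1)$. Its boundary has principal curvatures $1$. Up to scaling, $B_\kappa$ is

- the ball of radius $\varrho$ in $\mathbb H^3$, if $\kappa=-\tanh^2\varrho$;
- the Euclidean ball, if $\kappa=0$;
- the ball of radius $\varrho<\pi/2$ in $\mathbb S^3$, if $\kappa=\tan^2\varrho$.

So the $B_\kappa$ represent all convex balls.

Put $L=\pi/2$. Given $\xi=(p,r,c,\varepsilon,\kappa)\in\mathbb R^4\times(-1,\infty)$, solve
$$\alpha''=V\alpha-2\kappa\beta,\qquad b''=Vb-2\alpha,\qquad\text{where }\ \beta=\varepsilon b,\quad V=c-8\alpha\beta, \tag{2.1}$$
with $\alpha(0)=b(0)=0$, $\alpha'(0)=p$, $b'(0)=r$. Let $y,z$ solve $f''=Vf$ with $y(0)=z'(0)=1$ and $y'(0)=z(0)=0$.

The functions $\alpha,b,z$ are odd, $y$ is even, and $yz'-y'z=1$. For $f\in\{y,z\}$,
$$(f\alpha'-f'\alpha)'=-2\kappa\beta f,\qquad (fb'-f'b)'=-2\alpha f. \tag{2.2}$$
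Differentiation also verifies the first integral
$$\alpha'b'-c\alpha b+4\varepsilon\alpha^2b^2+\alpha^2+\kappa\varepsilon b^2=pr. \tag{2.3}$$

On the open set of $\xi$ for which the solution exists on $[0,L]$, define the real analytic map
$$\Phi(\xi)=\big(\alpha(L)-1,\ b(L),\ y(L)\big).$$
Also put
$$P(X)=-\kappa X^4-2pX^3-cX^2+2\varepsilon rX-\varepsilon,\qquad G(u)=2\int_0^u\beta z .$$

**Definition.** A zero $\xi$ of $\Phi$ is *admissible* if the following hold.

- **(A1)** $\varepsilon,p,r>0$; $\alpha>0$ on $(0,L]$; $b>0$ on $(0,L)$; and $y>0$ on $[0,L)$.
- **(A2)** $P$ has at least two positive roots, counted with multiplicity. If $a_1\le a_2$ are the two smallest, the solutions $X_i$ of $X'=\alpha X^2+\beta$ with $X_i(0)=a_i$ exist on $[0,L]$.
- **(A3)** $zX_1-G>0$ on $(0,L]$.

Under (A1), $z=y\int_0^uy^{-2}>0$ on $(0,L)$, and $z(L)=-1/y'(L)>0$. We set
$$h=\sqrt\varepsilon,\qquad W=\frac{\sqrt{1+\kappa}}{z(L)},\qquad s=-\frac{z'(L)}{z(L)},\qquad \gamma=-b'(L)=\frac{2}{z(L)}\int_0^L\alpha z>0, \tag{2.4}$$
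where the formula for $\gamma$ follows from (2.2).

## 3. Free boundary strips

In this section $\xi$ is a zero of $\Phi$ satisfying (A1) and (A2).

Let $\chi(v)$ solve $\chi''=\frac12P'(\chi)$ with $\chi(0)=a_1$ and $\chi'(0)=0$. Then $\chi'^2=P(\chi)$. Since $P(0)<0$, the closure of the range of $\chi$ is $[a_1,a_2]$. Define $X=e^\omega$ on $[-L,L]\times\mathbb R$ by
$$X_u=\alpha X^2+\beta,\qquad X(0,v)=\chi(v).$$
The function $X$ is even in $u$ and strictly increasing in $|u|$, and $X_1(u)\le X(u,v)\le X_2(u)$.

**Lemma 3.1.** $\Delta\omega=-\kappa X^2+\varepsilon X^{-2}$.

*Proof.* Consider the following functions of two independent variables $(u,\omega)$, with $X=e^\omega$:
$$F=\alpha X+\beta/X,\qquad A=F_\omega=\alpha X-\beta/X,$$
$$Q=-(\kappa+\alpha^2)X^2-2\alpha'X+6\alpha\beta-c+2\beta'/X-(\varepsilon+\beta^2)/X^2 .$$
With $D=\partial_u+F\partial_\omega$, we have
$$DQ=2AQ,\qquad DF+\tfrac12Q_\omega=-\kappa X^2+\varepsilon X^{-2}. \tag{3.1}$$
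In the first identity, the coefficients of $X^{\pm3},X^{\pm2},X^0$ agree identically, and those of $X^{\pm1}$ agree by (2.1). The second follows from $DF=\alpha'X+\beta'/X+\alpha^2X^2-\beta^2/X^2$. Differentiating the first identity in $\omega$ gives
$$DQ_\omega=AQ_\omega+2FQ,\qquad DQ_{\omega\omega}=3FQ_\omega+2AQ. \tag{3.2}$$

Now evaluate along $\omega(u,v)$. We have $\omega_u=F$, $\omega_{vu}=A\omega_v$ and $\omega_{vvu}=A\omega_{vv}+F\omega_v^2$. Since $Q=P/X^2$ at $u=0$, the identities
$$\omega_v^2=Q,\qquad \omega_{vv}=\tfrac12Q_\omega \tag{3.3}$$
hold at $u=0$. Taking them in turn, both sides of each satisfy the same linear ODE in $u$. So they hold everywhere, and the second identity in (3.1) gives the lemma. ∎

The lemma is the Gauss equation for
$$\mathrm I=X^2(du^2+dv^2),\qquad \mathrm{II}=h(du^2-dv^2),$$
and the Codazzi equation holds because $h$ is constant. We obtain a minimal immersion $\psi:[-L,L]\times\mathbb R\to\mathbb M_\kappa$, unique up to isometry. With $e_1=\psi_u/X$, $e_2=\psi_v/X$ and unit normal $N$, the structure equations are
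$$\begin{aligned}
\partial_ue_1&=-\omega_ve_2+\tfrac hXN-\kappa X\psi,&\partial_ue_2&=\omega_ve_1,&N_u&=-\tfrac hXe_1,\\
\partial_ve_2&=-\omega_ue_1-\tfrac hXN-\kappa X\psi,&\partial_ve_1&=\omega_ue_2,&N_v&=\tfrac hXe_2 .
\end{aligned}$$
In particular $\Delta\psi=-2\kappa X^2\psi$.

Write $o=(0,0,0,1)$ and $\Pi=\{x_3=0\}$. Let $\Gamma(v)=\psi(0,v)$, let $\rho$ be the distance to $o$, and put $\varphi(\rho)=\int_0^\rho\operatorname{sn}$. Let $w$ be the third coordinate of $\psi$.

**Proposition 3.2.** *After an isometry, $\psi$ is a proper free boundary minimal immersion into $B_\kappa$, in the sense that exactly the boundary is mapped to $\partial B_\kappa$. Each $v$-line lies in a totally umbilical surface, and $\Gamma\subset\Pi$. The outward conormal $\nu$ satisfies*
$$\nu=\psi-\sqrt{1+\kappa}\;o\quad\text{on }u=\pm L. \tag{3.4}$$
*Moreover,*
$$Wo=(p+\kappa\chi)\psi+\omega_ve_2-h(\chi^{-1}-r)N\quad\text{on }u=0, \tag{3.5}$$
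$$W\big(\varphi(R)-\varphi(\rho)\big)=yX+2\int_u^L\beta y, \tag{3.6}$$
$$w=zX-G, \tag{3.7}$$
$$s=G(L)/z(L)>0,\qquad \alpha'(L)=-(1+\kappa)s, \tag{3.8}$$
$$pr=1+(1+\kappa)s\gamma>1. \tag{3.9}$$

*Proof.* Put $\mu=e_1-(\beta/h)N-\alpha\psi\in\mathbb R^4$. Then $\mu_v=(\omega_u-F)e_2=0$, and
$$\mu'=-Ae_1-\omega_ve_2+\Big(\frac hX-\frac{\beta'}h\Big)N-(\alpha'+\kappa X)\psi .$$
Using $DA=\alpha'X-\beta'/X+F^2$, (3.3) and (2.1), the coefficients of $\mu''$ are
$$\begin{aligned}
e_1:&\quad -DA-Q-\varepsilon/X^2+\beta'/X-\alpha'X-\kappa X^2=V,\\
e_2:&\quad A\omega_v-\omega_{uv}=0,\\
N:&\quad -h(A+F)/X-\beta''/h=-V\beta/h,\\
\psi:&\quad \kappa X(A-F)-\alpha''=-V\alpha .
\end{aligned}$$
Thus $\mu''=V\mu$, and therefore
$$\mu=y\,\mu(0)+z\,\mu'(0),\qquad \mu(0)=z'\mu-z\mu',\qquad \mu'(0)=y\mu'-y'\mu. \tag{3.10}$$

At $u=\pm L$ we have $\nu=\pm e_1$, $\alpha=\pm1$ and $\beta=y=0$. Hence $\nu-\psi=z(L)\mu'(0)$ on both boundary lines. So
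$$\exp_\psi(-R\nu)=\frac{\psi-\nu}{\sqrt{1+\kappa}}=-\frac{\mu'(0)}W$$
is one fixed point of $\mathbb M_\kappa$. The strip therefore meets the sphere of radius $R$ about this point orthogonally along its boundary.

Along $u=0$ we have $\omega_u=0$, so the span of $\psi,e_2,N$ is constant. It cuts out a plane with unit normal $\mu(0)=e_1$, and this plane contains $\Gamma$ and $-\mu'(0)/W$. After an isometry we may assume $-\mu'(0)/W=o$ and $\mu(0)=(0,0,1,0)$, and then the plane is $\Pi$. This gives (3.4) and (3.5).

At any point $x\in\mathbb M_\kappa$ we have $o=\operatorname{cs}(\rho)\,x-\nabla\varphi$. Also $\nabla x_3$ is the tangential part of $\mu(0)$ in the splitting $\mathbb R^4=T_x\mathbb M_\kappa\oplus\mathbb Rx$. Taking $e_1$-coefficients in (3.10) gives
$$W\varphi_u=-X(y'+yA)=-(yX)_u+2\beta y,\qquad w_u=X(z'+zA)=(zX)_u-2\beta z .$$
Integration gives (3.6) and (3.7). The right side of (3.6) is even in $u$ and positive for $|u|<L$. So the open strip is mapped into the interior of $B_\kappa$.

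Fix $u$. By (3.6) and (3.7), the function $y(u)x_3+Wz(u)\varphi$ is constant along the corresponding $v$-line. Its Hessian on $\mathbb M_\kappa$ is a multiple of the metric. Its gradient along the line is the tangential part of $\mu$, which is nonzero. So the line lies in a totally umbilical level surface.

The third coordinate of (3.4) says that $w_u=Xw$ at $u=L$. This reads $z'+zX=zX-G$, so $z'(L)=-G(L)$. By (2.2), $z\alpha'-z'\alpha=-\kappa G$. Evaluating at $L$ gives (3.8). Finally, (3.9) is (2.3) at $u=L$. ∎

The $\psi$-coefficient of (3.5) gives $p+\kappa\chi=W\operatorname{cs}\rho$. Since $\rho\le R$,
$$p+\kappa X\ge W\min(1,\operatorname{cs}R)>0\qquad\text{for }X\in[a_1,a_2]. \tag{3.11}$$
Comparing coefficients, we can write
$$P=(X-a_1)(a_2-X)S(X),\qquad S(X)=\kappa X^2+(2p+\kappa a_1+\kappa a_2)X+\frac{\varepsilon}{a_1a_2}. \tag{3.12}$$

**Lemma 3.3.** *We have $S>0$ on $[0,a_2]$. If $a_1=a_2=a$, put $E=\kappa a^2+\varepsilon/a^2$ and $t=a(p+\kappa a)$. Then*
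$$0<t<E,\qquad S(a)=E+2t,\qquad c=E-4t,\qquad \varepsilon r=\varepsilon/a-ta .$$

*Proof.* By the choice of $a_1,a_2$, we have $S>0$ on $[0,a_2)$. If $a_2$ is a simple root, there is nothing more to prove.

Suppose $a=a_2$ is a multiple root, and define $E,t$ as above. Then
$$P=-(X-a)^2\big(\kappa X^2+(2t/a)X+\varepsilon/a^2\big).$$
Comparing coefficients gives the formulas for $c$ and $\varepsilon r$. Multiplying the latter by $p=t/a-\kappa a$ gives
$$t(E-t)=\varepsilon(pr+\kappa).$$
The right side is positive by (3.9), and $t>0$ by (3.11). Hence $0<t<E$, and $-\frac12P''(a)=E+2t>0$. In particular $P<0$ just to the left of $a$. This forces $a_1=a_2$, and then $S(a)=E+2t$. ∎

## 4. The rotation number

Let $\mathcal Z$ be the set of admissible points with $a_1<a_2$, and $\mathcal C$ the set of those with $a_1=a_2$. For an admissible point put
$$\hat X(\tau)=\frac{a_1+a_2}2-\frac{a_2-a_1}2\cos\tau,\qquad \sigma=\int_0^\pi S(\hat X)^{-1/2}\,d\tau .$$
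On $\mathcal Z$ both roots are simple, and $\sigma=\int_{a_1}^{a_2}P^{-1/2}dX$. There $\chi$ increases from $a_1$ to $a_2$ on $[0,\sigma]$ and is even about every multiple of $\sigma$.

Use the conformal chart $\zeta=2(x_1,x_2)/(1+x_4)$ on $\Pi\cap B_\kappa$. The length element is $\frac12(1+\operatorname{cs}\rho)|d\zeta|$. Orient $\Pi$ so that $(e_2,-N)$ is positive. Then $\Gamma$ has speed $\chi$ and geodesic curvature $h/\chi^2$.

Let $\vartheta(v)$ be the angle of $\Gamma'$ in this chart. The conformal change formula for geodesic curvature gives
$$\vartheta'/\chi=h/\chi^2-\partial_N\log(1+\operatorname{cs}\rho).$$
Since $\nabla\operatorname{cs}\rho=-\kappa\nabla\varphi$, (3.5) gives $W\partial_N\operatorname{cs}\rho=-\kappa h(\chi^{-1}-r)$. Hence $\vartheta'=J(\chi)$, where
$$J(X)=\frac hX+\frac{h\kappa(1-rX)}{W+p+\kappa X}.$$
Define the *rotation number*
$$\Theta=\frac{\vartheta(\sigma)-\vartheta(0)}\pi=\frac1\pi\int_0^\pi J(\hat X)\,S(\hat X)^{-1/2}\,d\tau. \tag{4.1}$$

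**Proposition 4.1.** *For $\xi\in\mathcal Z$ the strip is non-rotational, and $\psi(u,v+2\sigma)$ is obtained from $\psi(u,v)$ by the rotation through $2\pi\Theta$ about $\ell=\{x_1=x_2=0\}$. If $\Theta=m/n\in(1/2,1)$, then $\psi$ descends to an annulus of type $m/n$ on $[-L,L]\times\mathbb R/2n\sigma\mathbb Z$. Different fractions give non-congruent images.*

*Proof.* The function $|\mathrm{II}|^2=2\varepsilon X^{-4}$ is maximal exactly at the points $(0,2j\sigma)$, $j\in\mathbb Z$. These are isolated non-umbilic points, so the strip has no continuous group of symmetries.

The maps $u\mapsto-u$ and $v\mapsto2j\sigma-v$ preserve both fundamental forms, so they are induced by ambient isometries. The action on the frame shows that these are the reflections in $\Pi$ and in the plane $\Pi_j$ normal to $\Gamma$ at $\Gamma(j\sigma)$. By (3.4) they fix $o$. So $\Pi_j$ contains $\ell$, and it makes the angle $j\pi\Theta$ with $\Pi_0$. Composing the reflections in $\Pi_0$ and $\Pi_1$ gives the stated rotation.

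Let $\Theta=m/n$; note that $n\ge3$. Then $\psi$ has period $2n\sigma$ and $\Gamma$ has rotation index $m$. The reflections above generate a prismatic group of order $4n$. By (A3) and (3.7), $\psi^{-1}(\Pi)=\{u=0\}$. This curve is a geodesic by symmetry.

The set of points of maximal $|\mathrm{II}|$ depends only on the image of the annulus. Indeed, if two compact immersed surfaces have the same image, then by Baire's theorem every open piece of one contains an open piece of the other.

By (3.6), the points $\Gamma(2j\sigma)$ are exactly the points of $\Gamma$ farthest from $o$. They form a regular $n$-gon in $\Pi$ centred at $o$. Every symmetry preserves this polygon, so the symmetry group has order exactly $4n$.

A congruence between two such annuli matches the polygons, hence the numbers $n$, the planes $\Pi$ and the images of the curves $\Gamma$. The closed analytic curve $\Gamma$ passes exactly once through each vertex, so it is not a multiple cover. Its image therefore determines $m$. ∎

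**Proposition 4.2.** *For $\xi\in\mathcal C$, the strip is the universal cover of a critical catenoid of frequency*
$$k=1/\Theta=\sqrt{1+2t/E}\in(1,\sqrt3).$$

*Proof.* Here $X=X(u)$. Translations in $v$ are induced by isometries fixing $o$ and $\mu(0)$, that is, by rotations about $\ell$. So $\Gamma$ is a circle about $o$. Its radius $\rho_0$ satisfies $\operatorname{cs}\rho_0/\operatorname{sn}\rho_0=h/a^2$, and its angular velocity is $a/\operatorname{sn}\rho_0=\sqrt E$. Since $\sigma=\pi/\sqrt{E+2t}$, we get $\Theta=\sqrt{E/(E+2t)}$.

On the surface, $(x_1^2+x_2^2)^{1/2}=X(u)/\sqrt E$ is strictly increasing in $|u|$, and $w$ has the sign of $u$. So the image is an embedded annulus.

Let $f=\exp\int_0^uA$. This function is even and positive, and $f'(L)=X(L)f(L)$, which is the linearised boundary condition $\partial_\nu f=f$. Direct calculation gives
$$f''/f=DA+A^2=-\tfrac12Q_{\omega\omega}-2\kappa X^2-2\varepsilon X^{-2}.$$
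By (3.3), $Q=Q_\omega=0$ on the surface. By (3.2), $Q_{\omega\omega}$ is then constant, equal to $P''(a)=-2(E+2t)$. The Jacobi operator is $X^{-2}(\Delta+2\kappa X^2+2\varepsilon X^{-2})$, so $f\cos(\sqrt{E+2t}\,v)$ is a Jacobi field. Since $\theta=\sqrt E\,v$, the frequency is $1/\Theta$. The bounds follow from $0<t<E$. ∎

## 5. The necklace

Suppose $\varepsilon=0$. Then $V=c$, and the conditions $y\ge0$ on $[0,L]$ and $y(L)=0$ force $c=-1$. So the only zero of $\Phi$ with $\varepsilon=0$ and $y\ge0$ is
$$\xi_\kappa=(1,1,-1,0,\kappa),\qquad \alpha=z=\sin u,\quad b=u\cos u,\quad y=\cos u .$$

**Lemma 5.1.** *Near $\xi_{\kappa_0}$, the matrix $\partial\Phi/\partial(p,r,c)$ is invertible, and the zeros of $\Phi$ form an analytic graph over $(\varepsilon,\kappa)$. Those with $\varepsilon>0$ belong to $\mathcal Z$, and $\Theta\to1/2$ as they tend to $\xi_{\kappa_0}$.*

*Proof.* At $\varepsilon=0$, the value $y(L)=\cos(\sqrt{-c}\,L)$ depends only on $c$, and $\alpha(L)$ depends only on $(c,p)$. At $\xi_\kappa$ we have $\partial_cy(L)=L/2$ and $\partial_p\alpha(L)=\partial_rb(L)=1$. The Jacobian is thus triangular and invertible, and the implicit function theorem applies.

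Let $\varepsilon\downarrow0$ along this graph. All estimates below are locally uniform in $\kappa$. Condition (A1) follows from $C^1$ convergence, since the prescribed zeros of $\alpha,b,y$ are simple in the limit.

Put $a_\infty=1/(1+\sqrt{1+\kappa})$. We have
$$P(X)\to X^2(a_\infty-X)(a_\infty^{-1}+\kappa X),\qquad \varepsilon^{-1}P(h\tau)\to\tau^2-1 .$$
Hence
$$P=(X+a_0)(X-a_1)(a_2-X)\Lambda(X),\qquad a_0/h\to1,\quad a_1/h\to1,\quad a_2\to a_\infty .$$
Here $\Lambda\to a_\infty^{-1}+\kappa X$, which is positive on $[0,a_\infty]$.

The limit equation $X'=X^2\sin u$, $X(0)=a_\infty$, has the solution $1/(\cos u+\sqrt{1+\kappa})$ on $[0,L]$. This gives (A2). Condition (A3) holds because $zX_1\ge a_1u/2$ and $G\le C\varepsilon u$, while $a_1\sim\sqrt\varepsilon$.

Now $\pi\Theta=\int_{a_1}^{a_2}JP^{-1/2}dX$. The factorisation gives $\sigma=O(|\log h|)$, so the second term of $J$ contributes $O(h|\log h|)$. The first term contributes $O(h)$ on $[a_\infty/2,a_2]$. On the remaining interval, substitute $X=a_1\tau$. Dominated convergence gives
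$$\pi\Theta\to\int_1^\infty\frac{d\tau}{\tau\sqrt{\tau^2-1}}=\frac\pi2 .\qquad∎$$

## 6. Compactness

Put $\mathcal K=\mathcal Z\cup\mathcal C\cup\{\xi_\kappa:\kappa>-1\}$, and set $\Theta(\xi_\kappa)=1/2$.

**Proposition 6.1.** *For every compact $I\subset(-1,\infty)$, the set $\mathcal K\cap\{\kappa\in I\}$ is compact. The function $\Theta$ is continuous on $\mathcal K$.*

*Proof.* Let $\xi$ be admissible with $\kappa\in I$, and put $Y_i=X_i(L)$. Constants $C$ depend only on $I$.

*Step 1: $0<s<Y_1\le C$.* The first two inequalities follow from (3.8) and (A3).

Let $f=\operatorname{cs}\rho>0$ be the fourth coordinate of $\psi$, and let $g=w/f$. Both are $2\sigma$-periodic in $v$. We have $g>0$ for $u>0$, and $g=0<g_u$ at $u=0$. Since $w$ and $f$ solve the same linear equation, $\operatorname{div}(f^2\nabla g)=0$ in the flat metric. Therefore
$$\operatorname{div}\Big(u^2f^2\frac{\nabla g}g\Big)=f^2\Big(2u\frac{g_u}g-u^2\frac{|\nabla g|^2}{g^2}\Big)\le f^2\le\max\Big(1,\frac1{1+\kappa}\Big).$$
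At $u=L$ we have $f^2=1/(1+\kappa)$, and (3.4) gives $w_u=Xw$ and $f_u=-\kappa Xf$. So $f^2g_u/g=X\ge Y_1$ there. Integrate over $(0,L)\times(0,2\sigma)$. The boundary term at $u=0$ vanishes, and we obtain $LY_1\le\max(1,1/(1+\kappa))$.

*Step 2: $|c|,\ \varepsilon,\ \varepsilon\gamma,\ Y_2\le C$.* Integration by parts gives $\int_0^L(V+1)y\cos u\,du=0$. Since $V\le c$, it follows that $c\ge-1$.

By (3.1), $Q$ vanishes along $X_1$ and $X_2$. At $u=L$, using (3.8), this says
$$(1+\kappa)Y(2s-Y)=c+\frac{2\varepsilon\gamma}Y+\frac\varepsilon{Y^2}\qquad\text{for }Y=Y_1,Y_2. \tag{6.1}$$
The left side is at most $(1+\kappa)s^2\le C$. Taking $Y=Y_1$ bounds $c$, $\varepsilon$ and $\varepsilon\gamma$. Taking $Y=Y_2$ gives $(1+\kappa)Y_2(Y_2-2s)\le1$, which bounds $Y_2$. Hence $X\le C$ on the whole strip.

*Step 3: the solution of (2.1) is bounded.* The function $H=\alpha+\beta$ is nonnegative on $[0,L]$, and
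$$H''=VH-2\kappa\beta-2\varepsilon\alpha\le CH .$$
The values $H(L)=1$ and $H'(L)=-(1+\kappa)s-\varepsilon\gamma$ are bounded. Taylor's formula gives $H(u)\le C+C\int_u^LH$, so $H\le C$ by Gronwall's inequality.

Thus $V$ is bounded, and $\alpha,y,z$ are bounded in $C^2$. In particular $p$ is bounded. By (2.2), $r=2\int_0^L\alpha y$ is bounded, and hence $b$ is bounded in $C^2$.

*Step 4: limits lie in $\mathcal K$.* By Steps 1–3, any sequence of admissible points with $\kappa\in I$ has a subsequence converging to a zero $\xi$ of $\Phi$. The limit satisfies $\varepsilon\ge0$ and $\alpha,b,y\ge0$ on $[0,L]$. By (3.9) it also satisfies $pr\ge1$, so $p,r>0$. If $\varepsilon=0$, then $\xi=\xi_\kappa$. Suppose $\varepsilon>0$; we check that $\xi$ is admissible.

(A1). The function $y$ is a nontrivial nonnegative solution of a linear ODE, so $y>0$ on $[0,L)$. By (2.2), $yb'-y'b=2\int_u^L\alpha y>0$ on $[0,L)$. Also $y\alpha'-y'\alpha$ is monotone, with positive end values $p$ and $-y'(L)$. So $b/y$ and $\alpha/y$ increase strictly from $0$.

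(A2). Pass to a subsequence along which $a_i\to\bar a_i$. The limits are positive because $P(0)=-\varepsilon<0$. In the limit, (3.12) holds with $S\ge0$ on $[0,\bar a_2]$. A zero of $S$ in $(0,\bar a_2)$ would be double, so $P$ would have four positive roots. Descartes' rule excludes this, because the coefficients of $X^3$ and $X^0$ are both negative. So $\bar a_1,\bar a_2$ are the two smallest positive roots. The solutions $X_i$ exist on $[0,L]$ by the bound in Step 2.

(A3). Section 3 now applies to $\xi$, and $w\ge zX_1-G\ge0$ for $u\ge0$. We have $\Delta w+2\kappa X^2w=0$ and $w_u(0,v)>0$. The strong maximum principle gives $w>0$ for $0<u<L$. Since $w_u=Xw$ at $u=L$, Hopf's lemma gives $w>0$ there too. Taking $v=0$ yields (A3).

This proves compactness. The argument for (A2) also shows that $a_1$ and $a_2$ are continuous on $\mathcal Z\cup\mathcal C$. Continuity of $\Theta$ then follows from (4.1), (3.11), Lemma 3.3 and Lemma 5.1. ∎

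## 7. Catenoids in large hyperbolic balls

**Lemma 7.1.** *Along any sequence in $\mathcal C$ with $\kappa\to-1$, we have $\Theta\to1/\sqrt3$.*

*Proof.* Put $Y=X(L)$. Lemma 3.1 integrates to $\omega'^2+\kappa X^2+\varepsilon X^{-2}=E$. Since $\omega'(L)=Y$, we obtain
$$X''=X(E-2\kappa X^2),\qquad E=(1+\kappa)Y^2+\varepsilon/Y^2 .$$
The equation $Q_\omega=0$ at $u=L$ reads
$$(1+\kappa)Y(Y-s)=\varepsilon(1+\gamma Y)/Y^2 .$$
By (6.1), this common value is $(E-c)/4$, which equals $t$ by Lemma 3.3. Therefore
$$\frac Et=\frac Y{Y-s}+\frac1{1+\gamma Y},\qquad (1+\kappa)Y^4>\varepsilon. \tag{7.1}$$
It suffices to bound $s$ from above, and $\gamma$ and $\varepsilon$ away from zero, for $\kappa\le-1/2$. Then (7.1) gives $Y\to\infty$ and $E/t\to1$, and Proposition 4.2 finishes the proof.

We first show that $E\le1$. The function $g=w/X$ is positive on $(0,L]$. It satisfies $(X^2g')'=-EX^2g$ and $g(0)=g'(L)=0$. So $g'\ge0$, and $g''+Eg=-2\omega'g'\le0$. Multiplying by $\sin u$ and integrating gives $(E-1)\int_0^Lg\sin u\,du\le0$.

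Next, $X''\ge X^3$ gives $X'^2\ge(X^4-a^4)/2$. Since $X$ exists on $[0,L]$, the number $a$ is bounded above. If $a\to0$ along a subsequence, then $X\to0$ uniformly and $w/a\to u$ in $C^1$. This contradicts $w'(L)=Yw(L)$. So $a$ and $\varepsilon=a^2(E-\kappa a^2)$ are bounded above and away from zero.

By Lemma 3.3, the numbers $p$, $\varepsilon r$ and $c$ are bounded. The Gronwall argument of Step 3, now started at $u=0$, bounds $V$, and hence bounds $\alpha,y,z$ in $C^2$. So $z(L)=-1/y'(L)$ is bounded away from zero, and $s$ is bounded. Finally, $\alpha$ and $z/z(L)$ are nonnegative, uniformly Lipschitz, and equal to $1$ at $L$. By (2.4), $\gamma$ is bounded away from zero. ∎

## 8. Proofs of the theorems

We use two groups of standard facts.

- A continuous map from an open subset of $\mathbb R^4$ to $\mathbb R^4$ with compact zero set has a Brouwer degree. The degree is additive, and it vanishes if there are no zeros. It is constant in one-parameter families, with possibly varying domain, whose total zero set is compact [D].
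- A semianalytic set is locally path connected, and its components form a locally finite family of semianalytic sets. Each point of its closure is the initial point of a real analytic arc that otherwise lies in the set. This last statement is the curve selection lemma [Ł, BM].

### Local structure

Near an admissible point, regard $(a_1,a_2,p,\varepsilon,\kappa)$ as independent variables, and define $r,c$ by (3.12). We call these *root coordinates*. In them, $\Phi$, $\sigma$ and the expression (4.1) for $\Theta$ are real analytic.

Every nearby zero of $\Phi$ with $a_1\le a_2$ is admissible. Indeed, the positivity of $S$ on $[0,a_2]$ and the existence of the $X_i$ persist. Conditions (A1) and (A3) persist because the prescribed endpoint zeros of $\alpha$, $b$, $y$ and $zX_1-G$ are simple.

The immersion $\psi(u,\sigma v)$ depends analytically on the root coordinates. To see this, integrate the structure equations from a fixed frame at $(0,0)$. Then translate along $\Pi\cap\Pi_0$ to bring the centre, given by (3.5), to $o$.

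On $\mathcal Z$ the roots $a_1,a_2$ are simple, so they are analytic functions of $\xi$ nearby. Hence there is an open set $U\subset\mathbb R^4\times(-1,\infty)$ on which $\Theta$ is analytic and such that $U\cap\Phi^{-1}(0)=\mathcal Z$. Together with Lemma 5.1, this shows that $\mathcal C$ is closed in $\mathcal K$. We write $U_\kappa,\mathcal K_\kappa,\mathcal Z_\kappa,\mathcal C_\kappa$ for the slices at fixed $\kappa$.

### The degree

Let $q>1/2$ with $q\notin\Theta(\mathcal C_\kappa)$. By Proposition 6.1, the map $(\Phi,\Theta-q):U_\kappa\to\mathbb R^4$ has compact zero set. Let $\deg(\kappa,q)$ be its degree.

**Lemma 8.1.** *If $\Theta>q$ on $\mathcal C_\kappa$, then $\deg(\kappa,q)=\pm1$. If $\Theta<q$ on $\mathcal C_\kappa$, then $\deg(\kappa,q)=0$. In particular $\mathcal C_\kappa\ne\emptyset$.*

*Proof.* The set $\mathcal K_\kappa$ is compact, and $\xi_\kappa$ is its only point with $\varepsilon=0$. So for small $\delta>0$, the set $\mathcal K_\kappa\cap\{\varepsilon\le\delta\}$ lies on the graph of Lemma 5.1. The map $(\Phi,\varepsilon-\delta)$ then has exactly one zero in $U_\kappa$, and this zero is nondegenerate. Its degree is $\pm1$.

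In the first case, $\Theta-q$ and $\varepsilon-\delta$ are both negative at $\xi_\kappa$ and both positive on $\mathcal C_\kappa$. Consider the homotopy
$$\big(\Phi,\ (1-\tau)(\Theta-q)+\tau(\varepsilon-\delta)\big),\qquad \tau\in[0,1].$$
Its last component is continuous on $\mathcal K_\kappa\times[0,1]$ and does not vanish over $\mathcal K_\kappa\setminus\mathcal Z_\kappa$. So its zero set in $U_\kappa\times[0,1]$ is compact, and $\deg(\kappa,q)=\pm1$.

In the second case, the same argument with the constant $-1$ in place of $\varepsilon-\delta$ gives degree $0$. If $\mathcal C_\kappa$ were empty, both cases would apply. ∎

### Proof of Theorem A

Scale $B$ to $B_\kappa$. Choose a point of the nonempty compact set $\mathcal C_\kappa$ at which $\Theta$ is least. By Proposition 4.2, it gives a critical catenoid of frequency $k\in(1,\sqrt3)$, and $\Theta\ge1/k$ on $\mathcal C_\kappa$.

For each $q\in(1/2,1/k)$, Lemma 8.1 provides a point of $\mathcal Z_\kappa$ with $\Theta=q$. For rational $q$, Proposition 4.1 gives an annulus of type $q$ and shows that these annuli are pairwise non-congruent. ∎

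### Proof of Theorem B

Put $\mathcal Z^q=\mathcal Z\cap\{\Theta=q,\ \kappa<0\}$. This is a real analytic subset of $U\cap\{\kappa<0\}$.

(1) Let $q\in(1/2,1/\sqrt3)$. Then $\Theta\ne q$ on $\mathcal K\setminus\mathcal Z$. By Proposition 6.1, the projection $\kappa:\mathcal Z^q\to(-1,0)$ is proper. The path components of $\mathcal Z^q$ are open and closed in it, so only finitely many meet the compact fibre over $\kappa=-1/2$.

By Lemma 8.1 and additivity, one of these components carries nonzero degree on that fibre. By homotopy invariance, it carries nonzero degree on every fibre, so it projects onto $(-1,0)$. Choose points $\xi^j$, $j\in\mathbb Z$, in this component with $\kappa\to-1$ as $j\to-\infty$ and $\kappa\to0$ as $j\to\infty$. Join consecutive points by paths in the component. Proposition 4.1 and rescaling to curvature $-1$ give the required family.

(2) Let $q\in(1/\sqrt3,q_0)$. The Euclidean critical catenoid is unique, so $\Theta=q_0$ on $\mathcal C_0$. By compactness, $\Theta>q$ on $\mathcal C_{\kappa_1}$ for some $\kappa_1<0$. By Lemma 7.1, $\Theta<q$ on $\mathcal C_{\kappa_0}$ for some $\kappa_0\in(-1,\kappa_1)$.

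The degrees at $\kappa_0$ and $\kappa_1$ differ, so $\mathcal Z^q\cap\{\kappa_0\le\kappa\le\kappa_1\}$ is not compact. By Proposition 6.1, it accumulates at a point $\xi^*\in\mathcal C$ with $\Theta(\xi^*)=q$.

In root coordinates near $\xi^*$, the set $\mathcal Z^q$ is the semianalytic set $\{\Phi=0,\ \Theta=q,\ a_1<a_2\}$. The curve selection lemma gives an analytic arc from $\xi^*$ into $\mathcal Z^q$. After rescaling, this is the required family. At $\xi^*$ the period $2n\sigma$ corresponds to the rotation angle $2\pi nq=2\pi m$, so the annulus there is an $m$-fold cover of a critical catenoid.

(3) This follows from Proposition 4.2 and Lemma 7.1, since the critical catenoid of a hyperbolic ball is unique [DP]. ∎

### Proof of Theorem C

Fix $\kappa$. Let $\mathcal Z'$ be the component of $\mathcal Z_\kappa$ containing the arc of Lemma 5.1. Choose an open set $U'\subset U_\kappa$ with $U'\cap\Phi^{-1}(0)=\mathcal Z'$.

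Suppose that $\mathcal Z'$ does not accumulate on $\mathcal C_\kappa$. Then $\mathcal Z'\cup\{\xi_\kappa\}$ is compact, so the degree of $(\Phi,\varepsilon-\delta)$ on $U'$ is independent of $\delta>0$. But this degree is $\pm1$ for small $\delta$ and $0$ for large $\delta$, a contradiction.

So $\mathcal Z'$ accumulates at a point of $\mathcal C_\kappa$. Near that point it is semianalytic in root coordinates. Curve selection and path connectedness give a path that starts in $\mathcal C_\kappa$, runs in $\mathcal Z'$, and tends to $\xi_\kappa$ along the arc. By Propositions 4.1 and 4.2 and Lemma 5.1, it remains only to describe the limit $\varepsilon\to0$.

Continuous dependence in the equations for $\chi$ and $X$ gives
$$X(u,\sigma+v)\to\frac1{\cos u+\sqrt{1+\kappa}\,\cosh v},\qquad \frac{X(u,v)}h\to\cosh v,$$
smoothly on compact subsets of $[-L,L]\times\mathbb R$.

In the first limit $\mathrm{II}\to0$. The limit forms are those of an equatorial disc of $B_\kappa$ with two antipodal boundary points removed, parametrised in its conformal chart by $\zeta=2a_\infty\tan\frac{u+iv}2$.

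In the second limit, rescale the ambient space by $1/h$. The fundamental forms converge to $\cosh^2v\,(du^2+dv^2)$ and $du^2-dv^2$ on $|u|\le\pi/2$. These are the forms of half a Euclidean catenoid.

Finally, $\omega_u=\alpha X+\beta/X$ stays bounded, so $X\le C\chi$. The factorisation in Lemma 5.1 gives $\int_{a_1}^\eta XP^{-1/2}dX\le C\eta$ for small $\eta>a_1$. So each component of $\{\chi(v)\le\eta\}$ has an image of diameter at most $C\eta$. Hence the whole period $0\le v\le2\sigma$ converges to the disc. ∎
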